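\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{finalremarks}[theorem]{Final remarks and questions}
\newcommand{\Estr}{E_{\mathrm{str}}}
\newcommand{\estr}{e_{\mathrm{str}}}
\newcommand{\ind}{\mathrm{ind}_{\mathrm{str}}}
\newcommand{\Xt}{\widetilde{X}}

\begin{document}

\title{\textbf{On the String-Theoretic Index and the Discrepancies}\\
\textbf{of Log-Terminal Singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove a finiteness theorem for resolutions of singularities in arbitrary dimension. If the discrepancy coefficients of a projective snc-resolution of a $d$-dimensional canonical singularity take only $s$ different values, then these values belong to a finite list depending only on $d$ and $s$. Nothing is assumed about the number or the geometry of the exceptional divisors. Consequently Batyrev's conjecture on the string-theoretic index, disproved by Dais and Roczen, becomes true in all dimensions when its constant is allowed to depend on $s$. The proof attaches to every such resolution a substitute for the intersection matrix of a surface singularity, whose off-diagonal row sums are bounded in terms of the dimension alone.
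\end{abstract}

\section{Introduction}

\noindent The discrepancies of a resolution of a surface singularity are found by solving the adjunction equations of its weighted dual graph. From dimension three on, they are usually obtained by following a particular sequence of blow-ups, as Dais and Roczen did in \cite{DR} for the $\mathbf{A}$-$\mathbf{D}$-$\mathbf{E}$ singularities. Since they supply the denominators of Batyrev's string-theoretic invariants, one would like to know which collections of numbers can occur. We show that the discrepancies of any projective snc-resolution of a log-terminal singularity obey equations of the same shape as in dimension two, with uniform bounds, and we draw the arithmetic consequences. All varieties are complex.\bigskip

\noindent\textsf{(a)} \textbf{Discrepancies.} Let $X$ be a normal $\mathbb{Q}$-Gorenstein variety of dimension $d\geq2$, and let $\varphi:\Xt\rightarrow X$ be a projective birational morphism with $\Xt$ smooth. Write
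\begin{equation}
K_{\Xt}-\varphi^{\ast}K_{X}=\sum_{i=1}^{r}a_{i}D_{i},\qquad a_{i}\neq0.\label{DISC}
\end{equation}
We call $\varphi$ an \textit{snc-resolution} if $D_{1},\ldots,D_{r}$ are smooth and cross normally. Thus projectivity is part of our definition, while no condition is imposed on the crepant divisors or on the rest of the exceptional locus. The numbers $a_{i}+1$ are the \textit{log discrepancies} of the $D_{i}$. We always suppose that $X$ is \textit{log-terminal}, i.e., that they are positive. For $0<\varepsilon\leq1$, we say that $X$ is \textit{$\varepsilon$-log-canonical} if every prime divisor over $X$ has log discrepancy at least $\varepsilon$. The case $\varepsilon=1$ is that of canonical singularities.\bigskip

\noindent\textsf{(b)} \textbf{The string-theoretic index.} For $J\subseteq\{1,\ldots,r\}$ let $D_{J}^{\circ}$ be the set of points of $\Xt$ lying on $D_{j}$ precisely for $j\in J$. With $E(\,\cdot\,;u,v)$ the Hodge--Deligne polynomial, $e$ the Euler number and $w=uv$, Batyrev \cite{B1,B2} showed that
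\begin{equation}
\Estr(X;u,v)=\sum_{J}E(D_{J}^{\circ};u,v)\prod_{j\in J}\frac{w-1}{w^{a_{j}+1}-1},\qquad
\estr(X)=\sum_{J}\frac{e(D_{J}^{\circ})}{\prod_{j\in J}(a_{j}+1)}\label{ESTR}
\end{equation}
do not depend on $\varphi$. The denominator of the rational number $\estr(X)$ is the \textit{string-theoretic index} $\ind(X)$.

\begin{conjecture}[{Batyrev \cite[5.9]{B1}}]\label{CONJ}
The indices of $d$-dimensional varieties with Gorenstein canonical singularities have an upper bound depending on $d$ alone.
\end{conjecture}

\noindent Dais and Roczen \cite{DR} refuted this: for even $n$, the three-dimensional $\mathbf{A}_{n}$-singularity has $\estr=2-\frac{3}{n+3}$. They asked which classes of singularities do have bounded index. Further families were computed by Dais \cite{D} and by Schepers \cite{S}, who also corrected some of the formulae of \cite{DR}.\bigskip

\noindent\textsf{(c)} \textbf{The number of discrepancy values.} The resolution of $\mathbf{A}_{n}$ ($n$ even) used in \cite{DR} has discrepancies $1,2,\ldots,\frac{n}{2},n+2$. The large coefficient responsible for the denominator thus comes with many smaller ones. We shall see that this is unavoidable, for every singularity and every snc-resolution.

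\begin{definition}
Let $s(\varphi)$ be the number of \textit{different} values among $a_{1},\ldots,a_{r}$. For $p\in X$ let $s(X,p)$ be the minimum of $s(\varphi)$ over all snc-resolutions of Zariski neighbourhoods of $p$, and put $s(X):=\max_{p}s(X,p)$.
\end{definition}

\noindent In particular, $s(X)=0$ means that $X$ has projective crepant resolutions locally.

\begin{remark}
(i) For surfaces, Alexeev \cite{A} and Shokurov derived chain conditions for discrepancies from the linear equations of the dual graph. This is the model for \S\ref{PROOF}.\smallskip\newline
(ii) In higher dimensions, the general bounds known to us concern one well-chosen divisor. Landi \cite{L} has recently proved Shokurov's bound $d$ for the \textit{minimal} log discrepancy. Moraga \cite{M} and Han, Liu and Shokurov \cite{HLS} used Birkar's boundedness theorem for Fano varieties \cite{Bi} to control the log discrepancy of a plt blow-up whose singularities are assumed to be uniformly mild. We borrow this use of Birkar's theorem. Formula (\ref{ESTR}), however, involves \textit{all} divisors of a resolution.\smallskip\newline
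(iii) Running a minimal model program on a resolution, with exceptional divisors in the boundary, is a standard device; see Xu \cite{X} and de Fernex, Koll\'{a}r and Xu \cite{dFKX}. Here we run a separate program for each $D_{i}$, in which $D_{i}$ is the only component of coefficient one. The uniform mildness required in (ii) then holds automatically.
\end{remark}

\begin{theorem}\label{MAIN}
For every $d\geq2$ there is a positive integer $C=C(d)$ with the following properties. Let $\varphi$ be an snc-resolution of a $d$-dimensional log-terminal variety, let $s=s(\varphi)\geq1$, let
\[
x_{1}>x_{2}>\cdots>x_{s}
\]
be the different values of the log discrepancies $a_{i}+1$, and put $x_{s+1}:=0$.\smallskip\newline
\emph{(i)} For $1\leq k\leq s$ one has
\[
x_{1}\leq C^{\,2^{k}}\max\{1,x_{k+1}\}.
\]
In particular, $x_{1}\leq C^{\,2^{s}}$.\smallskip\newline
\emph{(ii)} If $x_{s}\geq\varepsilon$, where $0<\varepsilon\leq1$, then each $x_{k}$ is a quotient of two positive integers not exceeding $(C/\varepsilon)^{2^{s}}$. Hence, for given $d$, $s$ and $\varepsilon$, only finitely many sets $\{x_{1},\ldots,x_{s}\}$ occur.\smallskip\newline
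\emph{(iii)} For given $d$ and $s$, and without any lower bound $\varepsilon$, the set of all numbers $x_{k}$ that occur contains no infinite strictly increasing sequence.
\end{theorem}

\noindent As far as we know, this is new even for smooth $X$, where the $a_{i}$ are the vanishing orders of the Jacobian determinant of $\varphi$. It yields a valid form of Conjecture \ref{CONJ}, under a purely local hypothesis and without the Gorenstein assumption.

\begin{corollary}\label{INDEX}
Let $X$ be a $d$-dimensional $\varepsilon$-log-canonical variety with $s(X)\leq s$. Put $B:=\lfloor(C/\varepsilon)^{2^{s}}\rfloor$ and $\Lambda:=\operatorname{lcm}(1,2,\ldots,B)$. Then
\[
\ind(X)\ \text{ divides }\ \Lambda^{d},
\]
and $\Lambda K_{X}$ is Cartier. If $X$ is Gorenstein, then moreover
\[
\Estr(X;u,v)\cdot\prod_{m=2}^{B}(1+w+\cdots+w^{m-1})^{d}\in\mathbb{Z}[u,v].
\]
\end{corollary}

\noindent Neither $s$ nor $\varepsilon$ can be removed from the bound for the index, and for the three-dimensional $\mathbf{A}$-$\mathbf{D}$-$\mathbf{E}$ singularities bounded index is equivalent to bounded $s$; see \S\ref{APPL}.

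\section{The contraction procedure}\label{CONTR}

\noindent One would like to obtain an equation for $a_{i}$ by intersecting (\ref{DISC}) with a curve in $D_{i}$. On $\Xt$ itself the intersection numbers of such curves are not under control. We therefore pass to a birational model, depending on $i$, on which $D_{i}$ is fibred in Fano varieties from a bounded family. Besides standard facts from \cite{KM} and \cite{K+}, we use the following two theorems.

\begin{theorem}[{\cite[Cor.~1.4.2]{BCHM}}]\label{MMP}
Let $W\rightarrow X$ be a projective birational morphism of normal quasi-projective varieties, with $W$ $\mathbb{Q}$-factorial. Let $\Delta'$ and $H'$ be effective $\mathbb{Q}$-divisors such that $(W,\Delta'+H')$ is klt and $K_{W}+\Delta'+H'$ is nef over $X$. Then the $(K_{W}+\Delta')$-minimal model program over $X$ with scaling of $H'$ exists. After finitely many flips and divisorial contractions it ends with a $\mathbb{Q}$-factorial model on which the transform of $K_{W}+\Delta'$ is nef over $X$.
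\end{theorem}

\begin{theorem}[{\cite[Thm.~1.1]{Bi}}]\label{BAB}
For given $k$ and $\delta>0$, the $k$-dimensional $\delta$-log-canonical projective varieties $G$ with $-K_{G}$ ample form a bounded family. In particular, they can be embedded in projective spaces with bounded degree.
\end{theorem}

\noindent Throughout this section $X$ is \textit{affine} and log-terminal, and $\varphi$ is as in (\ref{DISC}). A subscript $V$ denotes the birational transform of a divisor on a model $V$; contracted components are omitted.\medskip

\noindent\underline{$\bullet$ \textbf{Step 1: An auxiliary function.}} Choose an effective very ample divisor $H$ on $\Xt$ containing no $D_{j}$. The sheaf $\varphi_{\ast}\mathcal{O}_{\Xt}(-H-\sum D_{j})$ is a non-zero ideal on the affine variety $X$, so it has a section $h\neq0$. Then
\begin{equation}
\operatorname{div}(h\circ\varphi)=H+\sum_{j=1}^{r}f_{j}D_{j}+R,\label{FUNC}
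\end{equation}
where the $f_{j}$ are positive integers and $R$ is effective and contains no $D_{j}$. The same function $h$ will be used for all indices $i$.\medskip

\noindent\underline{$\bullet$ \textbf{Step 2: Contracting one divisor.}} Fix $i$ and put
\[
\Delta:=D_{i}+\frac{1}{3}\sum_{j\neq i}D_{j}.
\]
We write $A(P;V,\Gamma)$ for the log discrepancy of a prime divisor $P$ over $V$ with respect to a pair $(V,\Gamma)$.

\begin{lemma}\label{MODEL}
There are a normal $\mathbb{Q}$-factorial variety $V$, projective over $X$, a birational contraction $\Xt\dashrightarrow V$ over $X$ which does not contract $D_{i}$, and a divisorial contraction $\psi:V\rightarrow V'$ of an extremal ray $\mathfrak{r}$ over $X$, such that\emph{:}\smallskip\newline
\emph{(i)} the exceptional divisor of $\psi$ is $D:=D_{i,V}$\emph{;}\newline
\emph{(ii)} $(K_{V}+\Delta_{V})\cdot\mathfrak{r}<0$ and $H_{V}\cdot\mathfrak{r}>0$\emph{;}\newline
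\emph{(iii)} $A(P;V,\Delta_{V})\geq\frac{2}{3}$ for every prime divisor $P\neq D$ over $V$.
\end{lemma}

\begin{proof}
First we check the inequality of (iii) on $\Xt$. For $P\neq D_{i}$ we have
\[
A(P;\Xt,\Delta)=A\Bigl(P;\Xt,\sum_{j}D_{j}\Bigr)+\frac{2}{3}\sum_{j\neq i}\operatorname{ord}_{P}(D_{j}),
\]
and the first term on the right is non-negative. If some $\operatorname{ord}_{P}(D_{j})$ with $j\neq i$ is positive, we are done. Otherwise the left side equals $A(P;\Xt,D_{i})$. This is a positive integer, because $\Xt$ and $D_{i}$ are smooth and $P\neq D_{i}$.

Since $a_{i}+1>0$, we can choose a rational number $t$ with
\[
0<t<(a_{i}+1)/f_{i}.
\]
For small rational $\eta>0$ the divisor $tH+\eta\Delta$ is ample. Adding a general effective $\mathbb{Q}$-divisor in its class to $(1-\eta)\Delta$, we get a klt boundary $\Delta'\sim_{\mathbb{Q}}\Delta+tH$. We apply Theorem \ref{MMP} to $\Delta'$, with $H'$ a general effective $\mathbb{Q}$-divisor in the class of a large multiple of $H$.

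The ray contracted at any step of this program is negative for the transform of $K_{\Xt}+\Delta+tH$, and it is trivial for the transform of $K_{\Xt}+\Delta+t'H$ for some $t'>t$. So it is positive for the transform of $H$ and negative for that of $K_{\Xt}+\Delta$. Every step is therefore also a step of a $(K_{\Xt}+\Delta)$-program. By \cite[Lemma~3.38]{KM}, log discrepancies with respect to the transforms of $\Delta$ do not decrease.

It remains to show that $D_{i}$ is contracted at some step, for that step can then be taken as $\psi$. By (\ref{DISC}) and (\ref{FUNC}), the divisor $K_{\Xt}+\Delta+tH$ is $\mathbb{Q}$-linearly equivalent over $X$ to
\[
\Theta:=(a_{i}+1-tf_{i})\,D_{i}+\sum_{j\neq i}\bigl(a_{j}+\tfrac{1}{3}-tf_{j}\bigr)D_{j}-tR.
\]
On the last model $W$ of the program, $\Theta_{W}$ is nef over $X$, and the direct image of $-\Theta_{W}$ on $X$ is $t\varphi_{\ast}R\geq0$. By the negativity lemma \cite[Lemma~3.39]{KM}, $-\Theta_{W}$ is effective. The coefficient of $D_{i}$ in $\Theta$ is positive, so $D_{i}$ does not survive on $W$.
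\end{proof}

\noindent\underline{$\bullet$ \textbf{Step 3: A curve of bounded degree.}} Curves with class in $\mathfrak{r}$ pass through a general point of $D$. Hence
\begin{equation}
S\cdot\mathfrak{r}\geq0\quad\text{for every effective divisor $S$ on $V$ not containing $D$.}\label{POS}
\end{equation}

\begin{lemma}\label{CURVE}
There is a positive integer $\nu=\nu(d)$, depending only on $d$, such that $\mathfrak{r}$ contains the class of a curve $\gamma$ lying in the smooth locus of $V$ with
\[
0<-(K_{V}+D)\cdot\gamma\leq\nu.
\]
\end{lemma}

\begin{proof}
Since $\Delta_{V}-D$ is effective and $\mathbb{Q}$-Cartier, Lemma \ref{MODEL} (iii) gives $A(P;V,D)\geq\frac{2}{3}$ for all $P\neq D$. In particular $(V,D)$ is plt, and $D$ is normal \cite[Prop.~5.51]{KM}. On a log resolution $\rho:U\rightarrow V$ of $(V,D)$ write
\[
K_{U}+\widehat{D}+\Gamma=\rho^{\ast}(K_{V}+D),
\]
with $\widehat{D}$ the strict transform of $D$. All coefficients of $\Gamma$ are at most $\frac{1}{3}$. Restriction to $\widehat{D}$ gives
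\begin{equation}
K_{\widehat{D}}+\Gamma|_{\widehat{D}}=(\rho|_{\widehat{D}})^{\ast}(K_{D}+\operatorname{Diff}),\label{ADJ}
\end{equation}
where $\Gamma|_{\widehat{D}}$ has snc support and coefficients at most $\frac{1}{3}$, and the different $\operatorname{Diff}$ is its direct image.

Along a prime divisor of $D$, the variety $V$ has generically a transversal cyclic quotient singularity of some order $m\geq1$, and the coefficient of this divisor in $\operatorname{Diff}$ is $1-\frac{1}{m}$; see \cite[Prop.~16.6]{K+}. The inequality $1-\frac{1}{m}\leq\frac{1}{3}$ forces $m=1$. Thus $\operatorname{Diff}=0$, and $D\cap\operatorname{Sing}V$ has codimension at least two in $D$.

Let $G$ be a general fibre of $D\rightarrow\psi(D)$. It is normal and connected, of dimension $k$ with $1\leq k\leq d-1$, and
\[
K_{G}=(K_{V}+D)|_{G}.
\]
The set $G\cap\operatorname{Sing}V$ has codimension at least two in $G$. An snc divisor with coefficients at most $\frac{1}{3}$ on a smooth variety has all its log discrepancies at least $\frac{2}{3}$. So restricting (\ref{ADJ}) to the general fibre shows that $G$ is $\frac{2}{3}$-log-canonical. By Lemma \ref{MODEL} (ii) and (\ref{POS}) we have $(K_{V}+D)\cdot\mathfrak{r}<0$, whence $-K_{G}$ is ample.

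Theorem \ref{BAB} now provides a very ample divisor $L$ on $G$ with $L^{k}$ bounded in terms of $d$. Let $\gamma$ be the intersection of $k-1$ general members of $|L|$ (so $\gamma=G$ if $k=1$). It is a smooth curve which avoids $\operatorname{Sing}G$ and $\operatorname{Sing}V$. The genus formula gives
\[
0<-K_{G}\cdot\gamma\leq(k-1)L^{k}+2.\qedhere
\]
\end{proof}

\section{Equations for the discrepancy coefficients}\label{EQS}

\noindent The curves of Lemma \ref{CURVE} lie on $r$ different models. The function $h$ ties them together, and inequality (\ref{DOM}) below takes over the role which negative definiteness plays for surfaces.

\begin{theorem}\label{DYNKIN}
Let $\varphi$ be an snc-resolution of an affine log-terminal variety of dimension $d$. There are positive integers $b_{i},\kappa_{i},f_{i}$ and non-negative integers $c_{ij}$ $(j\neq i)$ such that, for $1\leq i\leq r$,
\begin{gather}
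b_{i}\,(a_{i}+1)=\kappa_{i}+\sum_{j\neq i}c_{ij}\,a_{j},\label{ROW}\\
\kappa_{i}\leq\nu(d),\qquad\sum_{j\neq i}c_{ij}<3\kappa_{i},\label{BOUND}\\
b_{i}f_{i}>\sum_{j\neq i}c_{ij}f_{j}.\label{DOM}
\end{gather}
\end{theorem}

\begin{proof}
The $f_{j}$ are those of (\ref{FUNC}). For fixed $i$ take $V$, $D$ and $\gamma$ from Lemmas \ref{MODEL} and \ref{CURVE}, and define
\[
b_{i}:=-D\cdot\gamma,\qquad\kappa_{i}:=-(K_{V}+D)\cdot\gamma,\qquad c_{ij}:=D_{j,V}\cdot\gamma,
\]
with $c_{ij}=0$ if $D_{j}$ has been contracted. These are integers because $\gamma$ lies in the smooth locus of $V$, and $c_{ij}\geq0$ by (\ref{POS}).

The divisor $K_{V}-\sum_{j}a_{j}D_{j,V}$ is the pull-back of $K_{X}$, and $\gamma$ maps to a point of $X$. Therefore
\[
-\kappa_{i}=-(a_{i}+1)\,b_{i}+\sum_{j\neq i}a_{j}c_{ij},
\]
which is (\ref{ROW}). Lemma \ref{CURVE} and the inequality $(K_{V}+\Delta_{V})\cdot\gamma<0$ give (\ref{BOUND}). Finally, the divisor of $h$ on $V$ has degree zero on $\gamma$, so that
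\[
b_{i}f_{i}-\sum_{j\neq i}c_{ij}f_{j}=H_{V}\cdot\gamma+R_{V}\cdot\gamma>0
\]
by Lemma \ref{MODEL} (ii) and (\ref{POS}). This proves (\ref{DOM}), and also that $b_{i}>0$.
\end{proof}

\begin{example}
For the resolution of the three-dimensional $\mathbf{A}_{2m}$-singularity described in \cite{DR}, one has $a_{i}=i$ for $i\leq m$ and $a_{m+1}=2m+2$. Equations of the above shape come from the rulings of $D_{1},\ldots,D_{m}\cong\mathbb{F}_{2}$ and from the lines of $D_{m+1}\cong\mathbb{P}^{2}$. With $a_{0}:=0$ they read
\begin{gather*}
2(a_{i}+1)=2+a_{i-1}+a_{i+1}\quad(1\leq i<m),\\
3(a_{m}+1)=2+a_{m-1}+a_{m+1},\qquad a_{m+1}+1=3+2a_{m}.
\end{gather*}
\end{example}

\noindent Next we reduce the number of unknowns from $r$ to $s$.

\begin{definition}
Let $N$ be a positive integer. An \textit{$N$-matrix} is a square matrix presented as
\[
M=\operatorname{diag}(b_{1},\ldots,b_{s})-(c_{kl}),
\]
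with integers $b_{k}\geq1$ and $c_{kl}\geq0$, such that $\sum_{l}c_{kl}\leq N$ for all $k$, and such that $Mg>0$ for some vector $g>0$. Inequalities between vectors are meant entrywise, and $c_{kk}$ need not vanish.
\end{definition}

\begin{lemma}\label{INV}
An $N$-matrix is invertible, and its inverse has non-negative entries. Its principal submatrices are again $N$-matrices.
\end{lemma}

\begin{proof}
The non-negative matrix $S=\operatorname{diag}(b)^{-1}(c_{kl})$ satisfies $Sg<g$. So it has operator norm less than one for the norm $\max_{k}|y_{k}|/g_{k}$, and
\[
M^{-1}=(1+S+S^{2}+\cdots)\operatorname{diag}(b)^{-1}.
\]
For a principal submatrix one restricts $g$.
\end{proof}

\begin{proposition}\label{REDUCED}
In the situation of Theorem \ref{DYNKIN}, let $x=(x_{1},\ldots,x_{s})$ be the vector of the different values of $a_{i}+1$. There is a $3\nu$-matrix $M$ of size $s$ such that the entries of $Mx$ are integers of absolute value at most $2\nu$.
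\end{proposition}

\begin{proof}
Put $I_{k}:=\{j\mid a_{j}+1=x_{k}\}$ and $g_{k}:=\min_{j\in I_{k}}f_{j}$. Choose $i(k)\in I_{k}$ at which this minimum is attained, and set
\[
\bar{b}_{k}:=b_{i(k)},\qquad\bar{c}_{kl}:=\sum_{j\in I_{l},\ j\neq i(k)}c_{i(k)j},\qquad M:=\operatorname{diag}(\bar{b})-(\bar{c}_{kl}).
\]
By (\ref{DOM}) and the choice of $i(k)$,
\[
\bar{b}_{k}\,g_{k}=b_{i(k)}f_{i(k)}>\sum_{j\neq i(k)}c_{i(k)j}f_{j}\geq\sum_{l}\bar{c}_{kl}\,g_{l},
\]
so $Mg>0$. Equation (\ref{ROW}) says that $(Mx)_{k}=\kappa_{i(k)}-\sum_{l}\bar{c}_{kl}$. The required bounds follow from (\ref{BOUND}).
\end{proof}

\section{Proof of the Theorem}\label{PROOF}

\noindent The diagonal entries $b_{k}$ are the only data not yet bounded. They correspond to the negatives of the self-intersection numbers in the surface case, and we estimate them one after another.

\begin{lemma}\label{LINEAR}
Let $M$ be an $N$-matrix of size $s$, and let $y>0$ be a real vector with $|(My)_{k}|\leq N$ for all $k$.\smallskip\newline
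\emph{(i)} Every $y_{j}$ is at most $(6N^{2})^{2^{s}}$.\smallskip\newline
\emph{(ii)} Suppose that $My$ is integral and that all $y_{j}\geq\varepsilon$, where $0<\varepsilon\leq1$. Then $q:=|\det M|$ and $qy_{1},\ldots,qy_{s}$ are positive integers not exceeding $(6N^{2}/\varepsilon)^{2^{s}}$.
\end{lemma}

\begin{proof}
Renumber so that $b_{1}\leq\cdots\leq b_{s}$. For $0\leq k\leq s$ put
\[
P_{k}:=\prod_{l\leq k}(b_{l}+N+1),\qquad T_{k}:=\max_{l>k}y_{l},
\]
with $P_{0}=1$ and $T_{s}=0$. We claim that
\begin{equation}
y_{j}\leq NP_{k}(1+T_{k})\qquad\text{for all $j$ and $k$.}\label{CRAMER}
\end{equation}
This is clear for $j>k$. The vector $(y_{1},\ldots,y_{k})$ solves a linear system whose matrix is the leading principal submatrix $M_{k}$, and whose right-hand sides have absolute value at most $N(1+T_{k})$. By Lemma \ref{INV}, $\det M_{k}$ is a non-zero integer. A determinant is bounded by the product of the $\ell^{1}$-norms of its rows. Hence the absolute values of the cofactors along any column of $M_{k}$ add up to at most
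\begin{equation}
\sum_{l\leq k}\ \prod_{m\leq k,\ m\neq l}(b_{m}+N)\leq P_{k}.\label{COF}
\end{equation}
Cramer's rule gives (\ref{CRAMER}).

Now let $k<s$, and choose $l>k$ with $y_{l}=T_{k}$. The $l$-th row of $M$, combined with (\ref{CRAMER}), yields
\[
b_{k+1}T_{k}\leq b_{l}y_{l}\leq N+N\max_{j}y_{j}\leq2N^{2}P_{k}(1+T_{k}).
\]
Let $0<\varepsilon\leq1$ and $Q:=6N^{2}/\varepsilon$. If $T_{k}\geq\varepsilon$, we obtain $b_{k+1}\leq4N^{2}P_{k}/\varepsilon$. Then $b_{k+1}+N+1\leq QP_{k}$, that is, $QP_{k+1}\leq(QP_{k})^{2}$. By induction,
\begin{equation}
QP_{k}\leq Q^{2^{k}}\qquad\text{whenever }T_{0},\ldots,T_{k-1}\geq\varepsilon.\label{IND}
\end{equation}

For (i), take $\varepsilon=1$ and let $k$ be the first index with $T_{k}<1$. By (\ref{CRAMER}) and (\ref{IND}), $y_{j}\leq2NP_{k}\leq Q^{2^{s}}$.

In case (ii), inequality (\ref{IND}) applies with $k=s$. We have $q\leq P_{s}$. By Cramer's rule and (\ref{COF}), $qy_{j}$ is an integer not exceeding $NP_{s}\leq Q^{2^{s}}$.
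\end{proof}

\noindent\textbf{Proof of Theorem \ref{MAIN}:} Put $N:=5\nu(d)$ and $C:=6N^{2}$. Each $D_{i}$ meets the preimage of some affine open subset of $X$. Restricting $\varphi$ to that preimage keeps the value $a_{i}+1$ and introduces no new values.\smallskip

\noindent(i) Restrict to an affine open subset over which $x_{1}$ occurs, and let $M$ be the matrix of Proposition \ref{REDUCED}. Let $J$ index those of $x_{1},\ldots,x_{k}$ which still occur, and put $m:=\max\{1,x_{k+1}\}$. All other values are at most $m$. So the vector $y=(x_{l}/m)_{l\in J}$ and the principal submatrix $M_{J}$ satisfy
\[
|(M_{J}\,y)_{l}|\leq\frac{2\nu+3\nu m}{m}\leq N.
\]
Lemma \ref{LINEAR} (i) gives $x_{1}/m\leq C^{2^{k}}$.\smallskip

\noindent(ii) Restrict to an affine open subset over which $x_{k}$ occurs, and apply Proposition \ref{REDUCED} and Lemma \ref{LINEAR} (ii).\smallskip

\noindent(iii) Suppose that there is a strictly increasing sequence. Its $n$-th term is an entry of a vector $x^{(n)}$ as in Proposition \ref{REDUCED}, with matrix
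\[
M^{(n)}=\operatorname{diag}(b^{(n)})-(c_{kl}^{(n)})
\]
of size at most $s$. After passing to a subsequence, the size, the position of the entry, the numbers $c_{kl}^{(n)}$ and the vector $M^{(n)}x^{(n)}$ are independent of $n$. After passing to a further subsequence, $b^{(n)}\leq b^{(n+1)}$. Then
\[
M^{(n+1)}\bigl(x^{(n)}-x^{(n+1)}\bigr)=\operatorname{diag}\bigl(b^{(n+1)}-b^{(n)}\bigr)\,x^{(n)}\geq0.
\]
Lemma \ref{INV} gives $x^{(n)}\geq x^{(n+1)}$, a contradiction.\hfill$\square$

\begin{finalremarks}
(i) The bound for $x_{1}$ has to grow at least exponentially with $s$. Blow up the origin of $\mathbb{C}^{2}$, then a point of the exceptional curve, and from then on the intersection point of the two most recent curves. The log discrepancies are the Fibonacci numbers $2,3,5,8,\ldots$, and products with $\mathbb{C}^{d-2}$ give examples in every dimension. We do not know whether $C^{2^{s}}$ can be replaced by $C^{s}$.\smallskip\newline
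(ii) The constant $C(d)$ is explicit apart from the degree bound of Theorem \ref{BAB} for $\frac{2}{3}$-log-canonical Fano varieties of dimension less than $d$.\smallskip\newline
(iii) Corollary \ref{INDEX} gives a sufficient condition for bounded index. We do not prove a general converse, since terms of (\ref{ESTR}) may cancel. In this sense the characterization problem of \cite{DR} is not completely settled.
\end{finalremarks}

\section{Geometric applications}\label{APPL}

\noindent\textsf{(a)} \textbf{From local resolutions to global indices.} We need the following known descent property, and include the argument for convenience.

\begin{lemma}\label{CARTIER}
Let $\varphi$ be an snc-resolution of an affine log-terminal variety $X$, and let $q$ be a positive integer with $qa_{i}\in\mathbb{Z}$ for all $i$. Then $qK_{X}$ is Cartier.
\end{lemma}

\begin{proof}
The divisor $L:=q\varphi^{\ast}K_{X}$ is integral, hence Cartier on $\Xt$. Choose a rational number $\eta$ with $0<\eta<1$ and $\eta<a_{i}+1$ for all $i$. Apply Theorem \ref{MMP} to the boundary $(1-\eta)\sum D_{i}$. The adjoint divisor is equivalent over $X$ to $\sum(a_{i}+1-\eta)D_{i}$, so by the negativity lemma all $D_{i}$ are contracted. The last model $\pi:W\rightarrow X$ is therefore crepant and log-terminal.

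The divisor $L$ is trivial on every contracted ray. By \cite[Thms.~3.7 (4) and 3.25]{KM}, $L_{W}$ is still Cartier. The divisor $L_{W}-K_{W}$ is nef and big over $X$, so the relative base point free theorem \cite[Thm.~3.24]{KM} shows that $mL_{W}$ is $\pi$-free for all large $m$. Being numerically trivial over $X$, it is the pull-back of a Cartier divisor. Two consecutive values of $m$ give the same conclusion for $L_{W}$.
\end{proof}

\noindent\textbf{Proof of Corollary \ref{INDEX}:} Cover $X$ by finitely many affine open sets, each having an snc-resolution with at most $s$ discrepancy values. Every intersection $U$ of these sets inherits such a resolution. By Theorem \ref{MAIN} (ii), the numerators and denominators of its log discrepancies are at most $B$, and hence divide $\Lambda$. Lemma \ref{CARTIER} shows that $\Lambda K_{X}$ is Cartier.

Since $D_{J}^{\circ}$ is empty for $|J|>d$, formula (\ref{ESTR}) gives $\Lambda^{d}\,\estr(U)\in\mathbb{Z}$. In the Gorenstein case the $a_{j}+1$ are integers between $2$ and $B$, and (\ref{ESTR}) gives the last assertion for $U$. Finally, $\estr$ and $\Estr$ satisfy inclusion-exclusion for open covers, as one sees by computing them on a single resolution of $X$.\hfill$\square$\bigskip

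\noindent\textsf{(b)} \textbf{The three-dimensional $\mathbf{A}$-$\mathbf{D}$-$\mathbf{E}$ singularities.} For these the condition of Corollary \ref{INDEX} is also necessary.

\begin{proposition}
On any set of three-dimensional $\mathbf{A}$-$\mathbf{D}$-$\mathbf{E}$ hypersurfaces $X\subset\mathbb{C}^{4}$, the index $\ind(X)$ is bounded if and only if $s(X)$ is bounded.
\end{proposition}

\begin{proof}
One implication is Corollary \ref{INDEX}. For the other we may disregard the three types $\mathbf{E}_{6},\mathbf{E}_{7},\mathbf{E}_{8}$. For odd $n$, type $\mathbf{A}_{n}$ has a projective small resolution, so $s=0$. For even $n$, its index is at least $(n+3)/3$ by \cite{DR}.

Write $\mathbf{D}_{n}$ as $z_{3}z_{4}=z_{1}(z_{2}^{2}+z_{1}^{n-2})$. The blow-up of the ideal $(z_{1},z_{3})$ is small. One of its two charts is the $\mathbf{A}_{n-3}$-hypersurface, and the complement of this chart is an affine plane in the smooth locus. Hence $s=0$ for even $n$. For odd $n$ we get $\estr=1+(2-\frac{3}{n})$, so the index is at least $n/3$. A set with bounded index therefore contains only finitely many types with $s>0$.
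\end{proof}

\noindent\textsf{(c)} \textbf{Fivefolds with three exceptional divisors.} Parts (i) and (iii) of Theorem \ref{MAIN} hold for all log-terminal singularities. The bound for the index does not.

\begin{example}
For $k\geq4$ put $g=y_{0}^{k}+y_{1}^{k}+y_{2}^{k}$ and $\theta=z_{1}^{2}+z_{2}^{2}+z_{3}^{2}$. Let $X_{k}$ be the quotient of $\{g=\theta\}\subset\mathbb{C}^{6}$ by the group $\mu_{k}$, acting by scalars on the $y_{j}$.

Resolve $\mathbb{C}^{3}/\mu_{k}$ by the total space of $\mathcal{O}_{\mathbb{P}^{2}}(-k)$, with local fibre coordinate $\sigma$. The preimage of $X_{k}$ has the local equation $\sigma g=\theta$ and the exceptional divisor $D_{1}=\{\sigma=0\}$. It is singular along the plane curve $\Gamma=\{\sigma=g=z=0\}$, which has Euler number $k(3-k)$.

Blowing up $\Gamma$ gives a smooth variety and a bundle $D_{2}$ of three-dimensional quadrics over $\Gamma$. The strict transform of $D_{1}$ cuts each quadric in a tangent hyperplane section. Blowing up the strict transform of $\{\sigma=z=0\}\cong\mathbb{P}^{2}$ then gives a $\mathbb{P}^{2}$-bundle $D_{3}$, whose fibres meet $D_{1}$ in smooth conics. The result is an snc-resolution. With $\alpha=3/k$, the log discrepancies of $D_{1},D_{2},D_{3}$ are
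\[
\alpha,\qquad2+\alpha,\qquad1+2\alpha.
\]

Because of the $\mathbb{C}^{\ast}$-action, only the fibre over the origin contributes to $\estr(X_{k})$. This fibre maps to $\mathbb{P}^{2}$. A point of $\mathbb{P}^{2}\smallsetminus\Gamma$ and a point of $\Gamma$ contribute, respectively,
\[
\frac{1+2/\alpha}{1+2\alpha}\qquad\text{and}\qquad\frac{1+2/\alpha}{2+\alpha}\left(1+\frac{1}{1+2\alpha}\right).
\]
Weighting these by $3-e(\Gamma)$ and $e(\Gamma)$, we obtain
\[
\estr(X_{k})=\frac{k\,(3+5k-k^{2})}{k+6},\qquad\ind(X_{k})=\frac{k+6}{\gcd(k+6,\,378)}.
\]
Thus the $X_{k}$ are log-terminal fivefolds with $s(X_{k})\leq3$ and unbounded index, and the dependence on $\varepsilon$ in Corollary \ref{INDEX} cannot be dropped.
\end{example}

\begin{thebibliography}{99}

\bibitem{A} V. Alexeev, \textit{Two two-dimensional terminations}, Duke Math. J. \textbf{69} (1993), 527--545.

\bibitem{B1} V. V. Batyrev, \textit{Stringy Hodge numbers of varieties with Gorenstein canonical singularities}, in: Integrable Systems and Algebraic Geometry, World Scientific, 1998, 1--32.

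\bibitem{B2} V. V. Batyrev, \textit{Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. \textbf{1} (1999), 5--33.

\bibitem{Bi} C. Birkar, \textit{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem{BCHM} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{D} D. I. Dais, \textit{On the string-theoretic Euler number of a class of absolutely isolated singularities}, arXiv:math/0011118.

\bibitem{DR} D. I. Dais, M. Roczen, \textit{On the string-theoretic Euler number of 3-dimensional A-D-E singularities}, arXiv:math/0011117.

\bibitem{dFKX} T. de Fernex, J. Koll\'{a}r, C. Xu, \textit{The dual complex of singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 103--129.

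\bibitem{HLS} J. Han, J. Liu, V. V. Shokurov, \textit{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.

\bibitem{K+} J. Koll\'{a}r et al., \textit{Flips and abundance for algebraic threefolds}, Ast\'{e}risque \textbf{211} (1992).

\bibitem{KM} J. Koll\'{a}r, S. Mori, \textit{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem{L} A. Landi, \textit{Minimal log discrepancies are lower semicontinuous and bounded}, arXiv:2611.30971.

\bibitem{M} J. Moraga, \textit{On minimal log discrepancies and Koll\'{a}r components}, Proc. Edinb. Math. Soc. \textbf{64} (2021), 982--1001.

\bibitem{S} J. Schepers, \textit{Stringy E-functions of varieties with A-D-E singularities}, arXiv:math/0511348.

\bibitem{X} C. Xu, \textit{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.

\end{thebibliography}

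\end{document}
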